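\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{lema}{Lemma}
\newtheorem{prop}[lema]{Proposition}
\newtheorem{cor}[lema]{Corollary}
\newtheorem{teo}{Theorem}
\renewcommand{\theteo}{\Alph{teo}}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{ejem}[lema]{Example}
\newcommand{\HH}{\mathcal H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{The Liv\v{s}ic theorem for cocycles of isometries\\ of nonpositively curved spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{small}
\noindent{\bf Abstract.}
We prove that a H\"older cocycle of isometries of a nonpositively curved space over a hyperbolic system is bounded as soon as its periodic products are bounded, and is a H\"older coboundary if these products are trivial. The fiber may be any complete Busemann space, with no assumption of local compactness, dimension or homogeneity, and there is no bunching hypothesis. We only require that the H\"older constant on the ball of radius $R$ be $O(e^{\omega(R)})$, where $\int^\infty dR/\omega(R)=\infty$. Whenever this integral converges, there is a counterexample over a full shift whose fiber is a tree. This gives the version of Kalinin's theorem asked for by Coronel, Navas and Ponce. The proof rests on the convexity of the distance and uses no ergodic theory. We also obtain H\"older invariant sections for CAT(0) fibers, periodic approximation of the drift, and H\"older regularity of measurable invariant sections.
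\end{small}

\tableofcontents

\section{Introduction}

Over a minimal system, one bounded orbit is enough to solve the cohomological equation. Over a hyperbolic system, one expects the periodic orbits to decide instead. For real cocycles, these are the theorems of Gottschalk--Hedlund and of Liv\v{s}ic \cite{Li}. Coronel, Navas and Ponce \cite{CNP} extended the former to cocycles of isometries of proper CAT(0) spaces and of Hilbert spaces, and deduced a matrix version from the action on positive-definite matrices. Kalinin \cite{Ka} had just extended the latter to matrices, and they asked whether his theorem is also a fact about nonpositive curvature. The purpose of this work is to show that it is. We describe the results here and leave the general statement to \S\ref{stat}.

Throughout, $T:X\to X$ is a {\em hyperbolic system}: a transitive Anosov diffeomorphism, a diffeomorphism restricted to a transitive locally maximal hyperbolic set, or a transitive subshift of finite type. The fiber $\HH$ is a metric space with a base point $o$. We write $|v|:=d(v,o)$ for $v\in\HH$ and $|g|:=d(go,o)$ for $g\in\Isom(\HH)$. A map $I:X\to\Isom(\HH)$ generates the cocycle
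$$I(n,x):=I(T^{n-1}x)\cdots I(x),\qquad I(-n,x):=I(n,T^{-n}x)^{-1}\qquad(n\ge0).$$
It is {\em bounded} if $\sup_{n,x}|I(n,x)|<\infty$. Its {\em periodic products} are the isometries $I(n,p)$ with $T^np=p$, and they are {\em bounded} if the numbers $|I(n,p)|$ are. An {\em invariant section} is a map $\varphi:X\to\HH$ such that $I(x)\varphi(x)=\varphi(Tx)$.

Two isometries that are close near $o$ may differ greatly far from it, so the H\"older constant has to depend on the distance to $o$. Let $\omega:[0,\infty)\to[0,\infty)$ be continuous, strictly increasing and unbounded. We say that $I$ is {\em $\alpha$-H\"older with weight $e^\omega$} if, for some $K$,
\begin{equation}\label{holder}
d\big(I(x)v,I(y)v\big)\le K\,e^{\omega(|v|)}\,d(x,y)^\alpha\qquad\text{for all }x,y\in X,\ v\in\HH.
\end{equation}
The weight is {\em exponential} if $\omega(R)=\kappa R$ for some $\kappa>0$. More generally, it is {\em admissible} if
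\begin{equation}\label{integral}
\int_1^\infty\frac{dR}{\omega(R)}=\infty .
\end{equation}
No relation is imposed between $\omega$, $\alpha$, the size of $I$ and the hyperbolicity of $T$. An exponential weight comes for free in the linear setting, and also when the curvature of $\HH$ is bounded below; see \S\ref{aplic}.

\medskip
\noindent{\bf A geometric version of the Liv\v{s}ic--Kalinin theorem.} Recall that a {\em Busemann space} is a geodesic space in which the distance between two constant-speed geodesics is a convex function. CAT(0) spaces are the main examples.

\begin{teo}\label{A}
Let $\HH$ be a complete Busemann space, and let $I$ be $\alpha$-H\"older with an admissible weight. If all periodic products equal the identity, then there is a map $B:X\to\Isom(\HH)$ such that
$$I(x)=B(Tx)B(x)^{-1}\qquad\text{for all }x\in X,$$
and $x\mapsto B(x)v$ is $\alpha$-H\"older, uniformly for $v$ in bounded sets.
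\end{teo}

The early noncommutative Liv\v{s}ic theorems assumed that the cocycle grows slowly compared to the hyperbolicity of the base; see \cite{Li,PW}. This hypothesis was removed by Kalinin \cite{Ka} for matrices and connected Lie groups, by Grabarnik and Guysinsky \cite{GG} for Banach rings, and by Avila, Kocsard and Liu \cite{AKL} for diffeomorphisms of compact manifolds. Their proofs use the linear or differentiable structure of the fiber, together with the theorem of Oseledets, the lemma of Karlsson--Margulis \cite{KM}, or Pesin theory. For Gromov hyperbolic fibers, Moraga and Ponce \cite{MP} related the problem to the induced equation on the boundary at infinity. Our argument compares lengths of pseudo-orbits in the fiber, and it gives a short proof of the key estimate even for matrices.

\medskip
\noindent{\bf Invariant sections.} When the periodic products are merely bounded, we obtain a counterpart over hyperbolic systems of the main theorem of \cite{CNP}. Here the fiber need not be proper or linear.

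\begin{teo}\label{B}
Let $\HH$ be a complete CAT(0) space, and let $I$ be $\alpha$-H\"older with an admissible weight. Then $I$ has an $\alpha$-H\"older invariant section if and only if its periodic products are bounded.
\end{teo}

For Banach cocycles, Kalinin and Sadovskaya \cite{KS2} proved that boundedness can be read on periodic orbits, and they studied the resulting invariant families of norms.

\medskip
\noindent{\bf Optimality of the weight.} Condition (\ref{integral}) cannot be weakened in either theorem, even for locally compact fibers.

\begin{teo}\label{C}
Suppose that the integral in (\ref{integral}) converges. Then, over the full shift on four symbols, there is a cocycle of isometries of the trivalent tree that is $1$-H\"older with weight $e^\omega$, has all its periodic products equal to the identity, and is unbounded. In particular, it has no continuous invariant section and is not a continuous coboundary.
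\end{teo}

Thus (\ref{integral}) describes exactly the weights for which Theorems \ref{A} and \ref{B} hold over all hyperbolic systems. The base of our example is totally disconnected, and we do not decide whether larger weights may be allowed over a connected base.

\medskip
\noindent{\bf Periodic approximation of the drift.} The {\em drift} of $I$ with respect to an ergodic invariant probability measure $\mu$ is the almost sure limit $\lambda(\mu):=\lim_n|I(n,x)|/n$, which exists by Kingman's theorem. The next result is the geometric counterpart of the approximation of Lyapunov exponents in \cite{Ka,KS1}.

\begin{teo}\label{D}
Let $\HH$ be a Busemann space or a geodesic Gromov hyperbolic space, and let $I$ be H\"older with an exponential weight. For every ergodic $\mu$ there are points $p_j=T^{q_j}p_j$, with $q_j\to\infty$, such that $|I(q_j,p_j)|/q_j\to\lambda(\mu)$.
\end{teo}

We use this in \S\ref{aplic} to extend Theorem \ref{A} to Gromov hyperbolic fibers. Measurable invariant sections are treated in the Appendix.

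\section{Statement of the Main Theorem and proof of Theorems A and B}\label{stat}

Little of the geometry of $\HH$ will be needed. Let $G$ be a group of isometries containing the values of $I$. We say that $\HH$ is {\em coarsely convex} (for $G$) if there are a constant $c\ge0$ and maps $\sigma_t:\HH\times\HH\to\HH$, $t\in[0,1]$, such that, for all $u,v,u',v'\in\HH$ and $g\in G$,
\begin{align}
d\big(u,\sigma_t(u,v)\big)&\le t\,d(u,v)+c,\label{c1}\\
d\big(g\,\sigma_t(u,v),\sigma_t(u',v')\big)&\le(1-t)\,d(gu,u')+t\,d(gv,v')+c.\label{c2}
\end{align}
We say that $\HH$ is {\em convex} if one can take $c=0$; then $\sigma_t(u,u)=u$. Busemann spaces are convex, with $t\mapsto\sigma_t(u,v)$ the geodesic from $u$ to $v$. So are all normed spaces, with linear segments, and all spaces with an equivariant conical bicombing.

\begin{main}
Let $\HH$ be a convex metric space, and let $I$ be a cocycle of isometries over a hyperbolic system that is H\"older with an admissible weight. If the periodic products of $I$ are bounded, then $I$ is bounded.
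\end{main}

The proof is in \S\ref{proof}. We will use three standard properties of the base (see \cite{KH}). There are positive constants $C_T,\gamma,\delta_0,N$ such that:
\begin{itemize}
\item[(T1)] If $d(x,y)<\delta_0$, there is $z$ such that both $d(T^nz,T^nx)$ and $d(T^{-n}z,T^{-n}y)$ are at most $C_T\,d(x,y)\,e^{-\gamma n}$ for all $n\ge0$.
\item[(T2)] If $d(x,T^nx)<\delta_0$, there is $p=T^np$ such that
$$d(T^ix,T^ip)\le C_T\,d(x,T^nx)\,e^{-\gamma\min(i,n-i)}\qquad(0\le i\le n).$$
\item[(T3)] For all $x$ and $n\ge1$, there is $p=T^qp$, with $n\le q\le n+N$, such that
$$d(T^ix,T^ip)\le C_T\,e^{-\gamma\min(i,n-i)}\qquad(0\le i\le n).$$
\end{itemize}
For (T3), one joins a small neighborhood of $T^nx$ to one of $x$ by an orbit segment of bounded length, and shadows the resulting periodic pseudo-orbit.

A {\em chain with $n$ steps} is a sequence $\mathbf v=(v_0,\dots,v_n)$ in $\HH$. Its {\em length over $x$} is
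$$\ell_x(\mathbf v):=\sum_{i=0}^{n-1}d\big(I(T^ix)v_i,\,v_{i+1}\big).$$
The triangle inequality and (\ref{holder}) give
\begin{align}
d\big(I(j,x)v_0,\,v_j\big)&\le\ell_x(\mathbf v)\qquad(0\le j\le n),\label{track}\\
|\ell_x(\mathbf v)-\ell_y(\mathbf v)|&\le K\sum_{i=0}^{n-1}e^{\omega(|v_i|)}\,d(T^ix,T^iy)^\alpha.\label{change}
\end{align}
The chain $v_i=I(i,x)v$ has zero length over $x$. Applying both inequalities to it, we get
\begin{equation}\label{compare}
d\big(I(n,x)v,\,I(n,y)v\big)\le K\sum_{i=0}^{n-1}e^{\omega(|I(i,x)v|)}\,d(T^ix,T^iy)^\alpha.
\end{equation}

For the rest of this section we take the Main Theorem for granted.

\begin{proof}[\bf Proof of Theorem \ref{A}]
By the Main Theorem, $M:=\sup|I(n,x)|$ is finite. From here we follow Liv\v{s}ic's argument, which works for any complete metric space $\HH$. Choose $z$ with a dense forward orbit and put $B(T^jz):=I(j,z)$ for $j\ge0$.

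Let $x=T^jz$ and $x'=T^nx$, with $n\geq 1$, satisfy $d(x,x')<\delta_0$, and let $p$ be given by (T2). If $|v|\le R$, then $|I(i,x)B(x)v|\le R+M$ for all $i$. Since $I(n,p)=\Id$, inequality (\ref{compare}) yields
$$d\big(B(x')v,B(x)v\big)=d\big(I(n,x)B(x)v,\,I(n,p)B(x)v\big)\le C\,e^{\omega(R+M)}\,d(x,x')^\alpha$$
for a constant $C$. When $d(x,x')\ge\delta_0$, the left side is at most $2(R+M)$. Hence $B$ is well defined and $\alpha$-H\"older along the orbit, uniformly on bounded subsets of $\HH$. The same is true of $B^{-1}$, because
$$d\big(B(x')^{-1}v,B(x)^{-1}v\big)=d\big(B(x)u,B(x')u\big),\qquad u:=B(x)^{-1}v.$$
As $\HH$ is complete, both maps extend continuously to $X$. At every point the two extensions are mutually inverse isometries, and the equation $B(Tx)=I(x)B(x)$ passes to the limit.
\end{proof}

The next lemma will also serve in the Appendix.

\begin{lema}\label{holonomy}
Let $\varphi$ be a section that is invariant along the orbits of $x$ and $z$, and set
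$$F(x):=\sum_{n\in\Z}e^{\omega(|\varphi(T^nx)|)-\alpha\gamma|n|}.$$
Assume that $d(T^nx,T^nz)\le\delta e^{-\gamma n}$ for all $n\ge0$ and that $\liminf_{n\to\infty}d(\varphi(T^nx),\varphi(T^nz))=0$. Then
$$d(\varphi(x),\varphi(z))\le KF(x)\,\delta^\alpha.$$
The same conclusion holds if $T$ is replaced by $T^{-1}$ in both assumptions.
\end{lema}

\begin{proof}
We have $d(\varphi(x),\varphi(z))=d(I(n,z)\varphi(x),\varphi(T^nz))$. By (\ref{compare}), this differs from $d(\varphi(T^nx),\varphi(T^nz))$ by at most
$$K\sum_{i=0}^{n-1}e^{\omega(|\varphi(T^ix)|)}\,d(T^ix,T^iz)^\alpha.$$
This proves the first assertion. For the second one, apply the same estimate to the pair $T^{-n}x,T^{-n}z$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{B}]
A continuous invariant section gives $|I(n,x)|\le2\sup|\varphi|$. Conversely, assume that the periodic products are bounded, so that $I$ is bounded. As in \cite{CNP}, we take centers along the fibers and look for a point of continuity.

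In a complete CAT(0) space, a nonempty bounded set $S$ has a unique circumcenter $ctr(S)$; see \cite{BH}. If $r(S)$ is its circumradius, the CAT(0) inequality along the geodesic from $ctr(S)$ to $v$ gives
\begin{equation}\label{center}
\sup_{s\in S}d(v,s)^2\ge r(S)^2+d(v,ctr(S))^2\qquad(v\in\HH).
\end{equation}
In particular, $ctr$ is continuous for the Hausdorff distance. Let
$$S_k(x):=\{I(n,T^{-n}x)o:|n|\le k\},\qquad S(x):=\bigcup_kS_k(x).$$
These sets are uniformly bounded, and $I(x)S(x)=S(Tx)$. Therefore $\varphi(x):=ctr(S(x))$ is a bounded invariant section.

The maps $\varphi_k(x):=ctr(S_k(x))$ are continuous. By (\ref{center}), for $k\le l$,
$$d(\varphi_k(x),\varphi_l(x))^2\le r(S_l(x))^2-r(S_k(x))^2,$$
so the sequence $\varphi_k(x)$ converges. Its limit is within $\lim_kr(S_k(x))\le r(S(x))$ of every point of $S(x)$, hence equals $\varphi(x)$. Being a pointwise limit of continuous maps, $\varphi$ has a point of continuity $x_*$, by Baire's theorem.

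Let $X_0$ be the set of points whose forward and backward orbits both accumulate at every point of $X$. This set is dense and invariant. Given $x,y\in X_0$ with $d(x,y)<\delta_0$, take $z$ as in (T1). Along a sequence $n\to+\infty$, both $T^nx$ and $T^nz$ tend to $x_*$. Along another one, both $T^{-n}y$ and $T^{-n}z$ do. Since $F$ is bounded, Lemma \ref{holonomy} applied to $(x,z)$ and to $(y,z)$ gives
$$d(\varphi(x),\varphi(y))\le C\,d(x,y)^\alpha.$$
So $\varphi|_{X_0}$ extends to an $\alpha$-H\"older section on $X$, which is invariant by continuity.
\end{proof}

\section{Further applications: three families of fibers}\label{aplic}

We first check that the linear case falls under the Main Theorem.

\begin{ejem}\label{norms}
Let $E$ be a Banach space and $\HH$ the set of its equivalent norms, with the given norm as base point and
$$d(\nu,\nu'):=\sup_{\xi\ne0}\big|\log\big(\nu(\xi)/\nu'(\xi)\big)\big|.$$
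The group $G=\mathrm{GL}(E)$ acts isometrically by $g\nu:=\nu\circ g^{-1}$, and $|g|=\log\max\{\|g\|,\|g^{-1}\|\}$. Let $\sigma_t(\nu_0,\nu_1)$ be the largest seminorm bounded above by $\nu_0^{1-t}\nu_1^t$, which is an equivalent norm. This operation is equivariant and monotone, and
$$\sigma_t(e^a\nu_0,e^b\nu_1)=e^{(1-t)a+tb}\sigma_t(\nu_0,\nu_1).$$
These facts give (\ref{c2}) with $c=0$, and (\ref{c1}) follows since $\sigma_t(\nu,\nu)=\nu$. Moreover,
$$\nu(g^{-1}\xi)\le\big(1+e^{2|\nu|}\,\|g^{-1}h-\Id\|\big)\,\nu(h^{-1}\xi).$$
Hence every norm-H\"older map $A:X\to\mathrm{GL}(E)$ satisfies (\ref{holder}) with $\omega(R)=2R$. The Main Theorem then says that the products of $A$ and their inverses are uniformly bounded if this holds along periodic orbits. We thus recover the boundedness theorems of \cite{Ka,KS2}, without Lyapunov exponents.
\end{ejem}

Next, a lower curvature bound makes any assumption on the weight unnecessary. This applies, for instance, to every Hadamard manifold of bounded curvature, of finite or infinite dimension.

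\begin{cor}\label{alex}
Let $\HH$ be a complete CAT(0) space with curvature bounded below in the sense of Alexandrov. Suppose that $x\mapsto I(x)v$ is $\alpha$-H\"older, uniformly for $v$ in some ball. Then $I$ is $(\alpha/2)$-H\"older with an exponential weight, so that Theorems \ref{A}, \ref{B} and \ref{D} apply.
\end{cor}

\begin{proof}
Rescale so that the curvature is at least $-1$, and let the ball be $\{|v|\le r\}$. Let $g$ be an isometry that moves its points by at most $\delta\le1$. It suffices to show that $d(gv,v)\le C_r\sqrt\delta\,e^{|v|}$ for all $v$, and then to take $g=I(y)^{-1}I(x)$. (Pairs $x,y$ that are far apart are handled by $d(gv,v)\le|g|+2|v|$.)

Put $R:=|v|$. If $R\le r+2\delta$, then $d(gv,v)\le5\delta$. Otherwise, let $u$ be the point of $[o,v]$ with $|u|=r$, and put $s:=d(u,gv)$. Then $|s-(R-r)|\le\delta$ and $|gv|\ge r+s-2\delta$.

Consider comparison angles at $u$ in the hyperbolic plane. The three angles formed by $o,v,gv$ add up to at most $2\pi$, by the globalization theorem \cite{BGP}. The angle between $o$ and $v$ is $\pi$. So if the angle between $o$ and $gv$ is $\pi-\theta$, the angle between $v$ and $gv$ is at most $\theta$. The hyperbolic law of cosines gives
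$$\sinh r\,\sinh s\,(1-\cos\theta)=\cosh(r+s)-\cosh|gv|\le2\delta\sinh(r+s),$$
and then
$$\cosh d(gv,v)\le\cosh\delta+\sinh(R-r)\sinh s\,(1-\cos\theta)\le1+C'_r\,\delta\,e^{2R}.$$
Since $\cosh a\ge1+a^2/2$, the estimate follows.
\end{proof}

Finally, geodesic Gromov hyperbolic spaces are coarsely convex for their full isometry group. Indeed, one may take for $t\mapsto\sigma_t(u,v)$ any constant-speed geodesic, since the distance between two geodesics is convex up to an additive constant \cite{CDP}.

\begin{cor}\label{gromov}
Let $\HH$ be a complete coarsely convex space, for instance a complete geodesic Gromov hyperbolic space. Then the Main Theorem and Theorem \ref{A} hold for cocycles that are H\"older with an exponential weight.
\end{cor}

We prove this at the end of \S\ref{drift}.

\section{Proof of the Main Theorem}\label{proof}

\subsection{The general strategy and proof of Theorem D}\label{drift}

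Suppose that a long orbit segment moves $o$ far away, while a periodic orbit that shadows it does not. Over the periodic orbit there is then a very short chain from $o$ to $o$, obtained by following the cocycle. We would like to use this chain over the original segment. However, it goes too far from $o$ for (\ref{change}) to be useful.

\medskip
\noindent{\bf The main idea.} Start instead with an efficient chain that stays near $o$, and move each of its points a small fraction $t$ of the way towards the short chain. By convexity, the length decreases in proportion to $t$. For small $t$, the new chain is still close enough to $o$ to be transferred to the original segment. So chains near $o$ can be shortened again and again, which is incompatible with a large displacement. For an exponential weight, one such step is enough.

Busemann convexity was used by Bochi and Navas \cite{BN} to build sections whose displacement is close to the drift. Our chains are a finite-time analogue of such sections, for which we also keep track of the distance to $o$.

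\begin{proof}[\bf Proof of Theorem \ref{D}]
We only assume that $\HH$ is coarsely convex. Write $\lambda:=\lambda(\mu)$, $\omega(R)=\kappa R$ and $L:=\sup_x|I(x)|$. Fix $t\in(0,1]$ such that $\kappa tL\le\alpha\gamma/2$. Given $\eta>0$, choose $m$ so large that
$$\frac1m\int|I(m,x)|\,d\mu(x)\le\lambda+\eta\qquad\text{and}\qquad\frac cm\le\eta.$$
Take a recurrent point $x$ that satisfies Kingman's theorem for $|I(n,\cdot)|$ and Birkhoff's theorem for $|I(m,\cdot)|$. Let $n$ be a large integer with $d(x,T^nx)<\delta_0$, and let $p=T^np$ be given by (T2). Below, $O(1)$ denotes a quantity bounded independently of $n$.

Subdivide $[0,n]$ by times $0=n_0<\dots<n_r=n$, where the intermediate times are those in one residue class modulo $m$. Thus $r\le n/m+2$. Put
$$g_j:=I(n_{j+1}-n_j,T^{n_j}x),\qquad h_j:=I(n_{j+1}-n_j,T^{n_j}p),\qquad s_j:=\min(n_j,n-n_j).$$
Averaging over the $m$ residue classes, we may choose the class so that
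$$\sum_j|g_j|\le\frac1m\sum_{i=0}^{n-1}|I(m,T^ix)|+2Lm\le(\lambda+2\eta)n.$$
By (\ref{compare}), there is a constant $C_m$, independent of $n$, such that
\begin{equation}\label{block}
d(g_jv,h_jv)\le C_m\,e^{\kappa|v|-\alpha\gamma s_j}\qquad(v\in\HH).
\end{equation}
Each value of $s_j$ occurs at most twice. Taking $v=o$, we get, for large $n$,
\begin{equation}\label{upper}
|I(n,p)|\le\sum_j|h_j|\le\sum_j|g_j|+O(1)\le(\lambda+3\eta)n.
\end{equation}

For the lower bound, let $u_j:=I(n_j,p)o$ if $n_j\le n/2$, and $u_j:=I(n_j-n,p)o$ otherwise. Then $|u_j|\le Ls_j$. Moreover $h_ju_j=u_{j+1}$ for all indices but one, and for that index $d(h_ju_j,u_{j+1})=|I(n,p)|$.

Let $w_j:=\sigma_t(o,u_j)$. By (\ref{c1}), $|w_j|\le tLs_j+c$. By (\ref{block}) and the choice of $t$, we have $\sum_jd(g_jw_j,h_jw_j)=O(1)$. Using (\ref{c2}), we obtain
\begin{align*}
|I(n,x)|&\le|w_0|+|w_r|+\sum_jd(g_jw_j,w_{j+1})\\
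&\le\sum_jd(h_jw_j,w_{j+1})+O(1)\\
&\le(1-t)\sum_j|h_j|+t\,|I(n,p)|+cr+O(1).
\end{align*}
For large $n$, this gives $\lambda-\eta\le(1-t)(\lambda+3\eta)+t\,|I(n,p)|/n+2\eta$. Together with (\ref{upper}),
$$\lambda-\frac{6\eta}t\le\frac{|I(n,p)|}n\le\lambda+3\eta.$$
Since $t$ does not depend on $\eta$, the theorem follows.
\end{proof}

\subsection{A criterion for boundedness}

Put $a(m):=\sup_x|I(m,x)|$, a subadditive sequence, and $\beta:=\alpha\gamma$. In the proof of the Main Theorem, periodic orbits enter only through the following property.

\begin{itemize}
\item[$(\star)$] There is $C_0\ge1$ such that, for all $x\in X$ and $n,m\ge1$, some $y\in X$ satisfies
$$\sum_{i=0}^{n-1}d(T^ix,T^iy)^\alpha\le C_0\,e^{-\beta m}\qquad\text{and}\qquad|I(n,y)|\le2a(m)+C_0.$$
\end{itemize}

\begin{lema}\label{star}
If the periodic products are bounded, then $(\star)$ holds.
\end{lema}

\begin{proof}
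Apply (T3) to the point $T^{-m}x$ and the time $n+2m$, and let $y:=T^mp$. For $0\le i\le n$, we have $d(T^ix,T^iy)\le C_Te^{-\gamma(m+\min(i,n-i))}$, which gives the first inequality. Since $2m\le q-n\le2m+N$,
$$|I(n,y)|\le|I(q,y)|+|I(q-n,T^ny)|\le|I(q,y)|+2a(m)+Na(1).$$
As $I(q,y)$ is a periodic product, this gives the second one.
\end{proof}

\begin{lema}\label{criterion}
Assume $(\star)$. Suppose that some $m\ge1$ and $R>0$ satisfy
$$KC_0\,e^{\omega(R)-\beta m}\le1\qquad\text{and}\qquad2a(m)+C_0+1\le R.$$
Then $|I(n,x)|\le R$ for all $n$ and $x$.
\end{lema}

\begin{proof}
It suffices to treat $n\ge0$, and we argue by induction. Suppose that $|I(i,x)|\le R$ for $0\le i<n$, and let $y$ be given by $(\star)$. By (\ref{compare}), $d(I(n,x)o,I(n,y)o)\le1$. Hence $|I(n,x)|\le2a(m)+C_0+1\le R$.
\end{proof}

Neither lemma uses convexity. We can now complete the argument begun in \S\ref{drift} for coarsely convex fibers.

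\begin{proof}[\bf Proof of Corollary \ref{gromov}]
If the periodic products are bounded, the proof of Theorem \ref{D} shows that $\lambda(\mu)=0$ for every ergodic $\mu$. By the subadditive variational principle \cite{Sc}, $\lim_ma(m)/m=\sup_\mu\lambda(\mu)=0$. Thus Lemma \ref{criterion} applies with $m$ large and $R:=\beta m/(2\kappa)$, and $I$ is bounded. The proof of Theorem \ref{A} then applies unchanged.
\end{proof}

\subsection{Shortening chains at every scale}

For a general admissible weight, the fraction $t$ has to decrease with the length of the chain, and we must add up the gains over all scales. In view of Lemma \ref{star}, the next proposition implies the Main Theorem.

\begin{prop}\label{key}
Let $\HH$ be convex and let $I$ be H\"older with an admissible weight. If $(\star)$ holds, then $I$ is bounded.
\end{prop}

\begin{proof}
We suppose that $I$ is unbounded and show that the integral in (\ref{integral}) converges. For $k\ge k_0$, with $k_0$ large, define $R_k>0$ by
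\begin{equation}\label{Rk}
KC_0\,e^{\omega(R_k)}=e^{\beta3^k}.
\end{equation}
This sequence increases to infinity. For $k>k_0$, let $\Delta_k:=R_k-R_{k-1}$.

Call a chain {\em closed} if it begins and ends at $o$, and call $\max_i|v_i|$ its {\em radius}. For $k>k_0$, set
$$\Phi_k:=\sup_{x\in X}\ \inf\big\{\ell_x(\mathbf v):\mathbf v\text{ is closed, has }3^k\text{ steps and radius}\le R_{k-1}\big\}.$$
The constant chain shows that $\Phi_k$ is finite, and (\ref{track}) shows that $a(3^k)\le\Phi_k$. Write $\Psi_k:=\Phi_k+C_0+1$. Since $I$ is unbounded, Lemma \ref{criterion} with $m=3^k$ and $R=R_k$ forces
$$\Delta_k\le R_k<2a(3^k)+C_0+1\le2\Psi_k.$$
Consequently, $t:=\Delta_k/(3\Psi_k)$ belongs to $[0,1]$. We claim that
\begin{equation}\label{recursion}
\Phi_{k+1}\le3\Phi_k-\frac{\Delta_k}3+3C_0+4.
\end{equation}

Fix $x\in X$, put $m:=3^k$ and $n:=3m$, and let $y$ be given by $(\star)$. By (\ref{change}) and (\ref{Rk}),
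\begin{equation}\label{transfer}
|\ell_x(\mathbf w)-\ell_y(\mathbf w)|\le1\quad\text{for every chain }\mathbf w\text{ with }n\text{ steps and radius}\le R_k.
\end{equation}
We consider two closed chains with $n$ steps.

The first one, $\mathbf v$, is the concatenation of three nearly optimal closed chains with $m$ steps, over $x$, $T^mx$ and $T^{2m}x$. We choose them so that $\mathbf v$ has radius at most $R_{k-1}$ and $\ell_x(\mathbf v)\le3\Phi_k+1$. By (\ref{transfer}),
$$\ell_y(\mathbf v)\le3\Psi_k.$$

The second one, $\mathbf u$, is given by $u_i:=I(i,y)o$ for $i<n$, and $u_n:=o$. Only its last step contributes to its length over $y$, so
$$\ell_y(\mathbf u)=|I(n,y)|\le2a(m)+C_0\le2\Psi_k.$$
Moreover, (\ref{track}) gives $d(u_i,v_i)\le\ell_y(\mathbf v)\le3\Psi_k$ for all $i$.

Now let $w_i:=\sigma_t(v_i,u_i)$. The chain $\mathbf w$ is closed. By (\ref{c1}), its radius is at most $R_{k-1}+3t\Psi_k=R_k$, so it is allowed in the definition of $\Phi_{k+1}$. By (\ref{transfer}) and (\ref{c2}),
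$$\ell_x(\mathbf w)\le(1-t)\,\ell_y(\mathbf v)+t\,\ell_y(\mathbf u)+1\le3\Psi_k-t\Psi_k+1=3\Psi_k-\frac{\Delta_k}3+1.$$
As $x$ was arbitrary, this proves (\ref{recursion}).

Divide (\ref{recursion}) by $3^{k+1}$ and sum over $k$. The terms $\Phi_k/3^k$ are nonnegative and telescope, hence $\sum_k\Delta_k/3^k<\infty$. On the other hand, (\ref{Rk}) gives $\omega(R_{k-1})\ge\beta3^{k-2}$ for large $k$, and therefore
$$\int_{R_{k-1}}^{R_k}\frac{dR}{\omega(R)}\le\frac9\beta\cdot\frac{\Delta_k}{3^k}.$$
So the integral in (\ref{integral}) converges, contrary to our hypothesis.
\end{proof}

\subsection{Failure for larger weights: proof of Theorem C}

Assume that the integral in (\ref{integral}) converges. Since $\omega$ is increasing, $\omega(R)/R\to\infty$. For $n\ge1$, let $r_n$ be the least positive integer such that $\omega(r_n)\ge2^{n+4}$. Then $r_n=1+\#\{j\ge1:\omega(j)<2^{n+4}\}$, so that
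$$\sum_{n\ge1}\frac{r_n}{2^n}\le1+\sum_{j\ge1}\frac{32}{\omega(j)}<\infty.$$
Fix an even integer $D\ge1+\sum_{n\ge1}2^{1-n}r_n$.

\medskip
\noindent{\bf The isometries.} Let $\HH$ be the trivalent tree with edges of length $1$, and let $o$ be a vertex. We construct involutions $k_n$ and $b_n$ such that
\begin{equation}\label{bn}
|b_n|=2^n\Big(D-\sum_{j=1}^n2^{1-j}r_j\Big)\ge2^n.
\end{equation}
Let $k_0=b_0$ be an involution that moves $o$ a distance $D$. Given $b_{n-1}$, formula (\ref{bn}) and the choice of $D$ show that $|b_{n-1}|>r_n$. Consider the vertex of $[o,b_{n-1}o]$ at distance $r_n$ from $o$. Let $k_n$ be an involution that exchanges the two branches at this vertex not containing $o$, and fixes the rest of the tree. In particular, $k_n$ fixes the ball $\{|v|\le r_n\}$ pointwise. Put
$$b_n:=b_{n-1}k_nb_{n-1}.$$
This is an involution, and $|b_n|=d(k_nb_{n-1}o,b_{n-1}o)=2(|b_{n-1}|-r_n)$, which gives (\ref{bn}).

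\medskip
\noindent{\bf The cocycle.} Let $X$ be the full shift on the four symbols $\mathtt a$, $\ast$, $[$ and $]$, with the metric $d(x,y):=e^{-\min\{|i|:x_i\ne y_i\}}$. Define words
$$W_0:=\mathtt a,\qquad W_n:=[\,W_{n-1}\ast W_{n-1}\,],$$
so that $W_n$ has length $2^{n+2}-3$. A {\em block of level $n$} of $x\in X$ is an interval of $\Z$ on which $x$ spells $W_n$. Its {\em center} is its middle position. If $n\ge1$, it has two {\em halves}, which are blocks of level $n-1$.

Inside a block, every $\mathtt a$ and every opening bracket is the beginning of the block itself or of one of its iterated halves. Also, a block is determined by its first position, since a block of positive level ends at the bracket matching its first letter. It follows that two distinct blocks are disjoint unless one is an iterated half of the other. In particular, each position is the center of at most one block. Call a block {\em inner} if it is a half of another block, and {\em outer} otherwise. Outer blocks are pairwise disjoint. Define
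$$I(x):=\begin{cases}k_n&\text{if $0$ is the center of an inner block of level $n$ of $x$,}\\ \Id&\text{if $0$ is not the center of an inner block.}\end{cases}$$
By induction, the product of $I$ along an inner block of level $n$ is $b_n$. By (\ref{bn}), the cocycle is unbounded. Along an outer block of level $n\ge1$, the product is $b_{n-1}b_{n-1}=\Id$. It is also the identity along an outer block of level $0$.

\medskip
\noindent{\bf Periodic products.} Let $T^qp=p$, with $q\geq 1$. The word $W_n$ begins with $n$ opening brackets followed by $\mathtt a$, so all blocks of $p$ have level less than $q$. Hence each block lies in an outer one. If there are no blocks, then $I(q,p)=\Id$. Otherwise, replacing $p$ by an iterate only conjugates $I(q,p)$, so we may assume that an outer block begins at $0$, and thus also at $q$. Then $\{0,\dots,q-1\}$ consists of whole outer blocks and of positions lying in no block. Again $I(q,p)=\Id$.

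\medskip
\noindent{\bf Regularity.} Suppose that $I(x)v\ne I(y)v$, and put $R:=|v|$. One of the two isometries moves $v$, say $I(x)$. Then $0$ is the center of an inner block of $x$ of some level $n$, with $n=0$ or $r_n<R$, and it is not the center of an inner block of level $n$ of $y$. This property only depends on the coordinates $|i|<2^{n+3}$. Therefore
$$d(x,y)\ge e^{-2^{n+3}}\ge e^{-8}\,e^{-\omega(R)/2}.$$
On the other hand, $d(I(x)v,I(y)v)\le2R+2D\le K'e^{\omega(R)/2}$ for a constant $K'$, because $\omega(R)/R\to\infty$. Thus (\ref{holder}) holds with $\alpha=1$ and $K=e^8K'$. This proves Theorem \ref{C}. \qed

\appendix
\section{Appendix. Measurable versus H\"older sections}

Proposition \ref{key} does not mention periodic orbits, and property $(\star)$ can also be derived from a measurable solution. Let $T$ be a transitive subshift of finite type, with the metric used above (so that $\gamma=1$), and let $\mu$ be the equilibrium state of a H\"older potential. We will use that $\mu$ is ergodic and fully supported, and that its restriction to each cylinder $\{x_0=b\}$ is equivalent to the product of its marginals on the past and on the future \cite{Bo}.

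\begin{teo}\label{E}
In this setting, let $\HH$ be complete and convex, and let $I$ be $\alpha$-H\"older with an exponential weight. Let $\varphi:X\to\HH$ be a Borel map with separable range such that $I(x)\varphi(x)=\varphi(Tx)$ almost everywhere. Then $\varphi$ coincides almost everywhere with an $\alpha$-H\"older invariant section.
\end{teo}

No integrability is assumed on $\varphi$. Results of this kind are due to Butler \cite{Bu} for matrix cocycles and their invariant conformal structures; for Banach cocycles, see Zou and Cao \cite{ZC}. The first and last steps below are the usual ones in such proofs (compare \cite{PW,Bu}).

\begin{proof}
{\em Step 1: stable and unstable sets.} We have $|I(n,x)|\le|\varphi(x)|+|\varphi(T^nx)|$ almost everywhere. By recurrence, the right side is bounded along a subsequence in each direction of time. Kingman's theorem then gives $|I(n,x)|=o(|n|)$, and hence $|\varphi(T^nx)|=o(|n|)$, as $n\to\pm\infty$. As the weight is exponential, the function $F$ of Lemma \ref{holonomy} is finite almost everywhere.

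By Lusin's theorem, $\varphi$ is uniformly continuous on a compact set $\Lambda$ with $\mu(\Lambda)>1/2$. Let $\Omega$ be an invariant set of full measure on which $\varphi$ is invariant, $F$ is finite, and both half-orbits visit $\Lambda$ with frequency $\mu(\Lambda)$. Any two points of $\Omega$ visit $\Lambda$ simultaneously at arbitrarily large positive and negative times. So Lemma \ref{holonomy} gives
\begin{equation}\label{su}
d(\varphi(x),\varphi(z))\le KF(x)\,d(x,z)^\alpha
\end{equation}
whenever $x,z\in\Omega$ agree at all coordinates $i\ge0$, or at all coordinates $i\le0$.

\smallskip
{\em Step 2: boundedness.} Choose a symbol $b$ and a compact set $E\subset\Omega\cap\{x_0=b\}$ of positive measure on which $F$ and $|\varphi|$ are bounded. Let $U$ (resp.\ $V$) be the set of points that agree with some point of $E$ at all coordinates $i\le0$ (resp.\ $i\ge0$). By (\ref{su}), there is a constant $C$ such that $|\varphi|\le C$ on $\Omega\cap(U\cup V)$.

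Let $x\in X$ and $n,m\ge1$. By transitivity, the word $x_{-m}\cdots x_{n+m}$ extends to an allowed word $e_0\cdots e_q$ with $e_0=e_q=b$, by adding at most $N'$ letters on each side, where $N'$ only depends on $X$. The product structure, used at times $0$ and $q$, shows that
$$U\cap\{p:p_0\cdots p_q=e_0\cdots e_q\}\cap T^{-q}V$$
has positive measure. Take a point $p\in\Omega$ in this set. Then
$$|I(q,p)|\le|\varphi(p)|+|\varphi(T^qp)|\le2C.$$
For some $j\in[m,m+N']$, the point $y:=T^jp$ agrees with $x$ on $[-m,n+m]$, and $q-n-j\in[m,m+N']$. Thus $y$ satisfies the first inequality of $(\star)$, and
$$|I(n,y)|\le|I(q,p)|+a(j)+a(q-n-j)\le2a(m)+2C+2N'a(1).$$
So $(\star)$ holds, and $I$ is bounded by Proposition \ref{key}.

\smallskip
{\em Step 3: regularity.} Almost every orbit meets $E$. After shrinking $\Omega$, we may therefore assume that $\varphi$, and hence $F$, is bounded on $\Omega$. For almost every pair $x,y$ with $x_0=y_0$, the point with the future of $x$ and the past of $y$ belongs to $\Omega$. By (\ref{su}), such pairs satisfy
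$$d(\varphi(x),\varphi(y))\le C'd(x,y)^\alpha.$$
Let $\Omega'$ be the full-measure set of points $x$ for which this holds for almost every $y$ with $y_0=x_0$. Given distinct $x,x'\in\Omega'$ with $x_0=x'_0$, the closed ball of radius $d(x,x')$ about $x$ has positive measure. It thus contains a point $y$ that is good for both $x$ and $x'$. As the metric is an ultrametric, we get $d(\varphi(x),\varphi(x'))\le2C'd(x,x')^\alpha$. Since $\Omega'$ is dense, $\varphi|_{\Omega'}$ extends to an $\alpha$-H\"older section, which is invariant by continuity.
\end{proof}

\end{document}
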